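\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Partial transpose and entanglement cost]{States with positive partial transpose and almost maximal entanglement cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct states on $\C^d\otimes\C^d$ which have positive partial transpose and entanglement cost $\log d-O((\log\log d)^3)$. No entanglement can be distilled from them, yet even in arbitrarily large batches they are almost as expensive to prepare as a maximally entangled state. Their mutual information is only $O((\log\log d)^3)$. Thus the gap between entanglement of formation and total correlation, which Hayden, Leung and Winter found for one copy of a random state, can survive regularization and can be invisible to the partial transpose. The proof rests on a decoupling theorem for $n$ qubits which uses only $2^{O(\log^3 n)}$ Clifford unitaries and holds for reference systems of any dimension.
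\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the amount of entanglement that can be present in a quantum state with \emph{positive partial transpose} (PPT). Every separable state is PPT \cite{Peres}, and no pure entanglement can be distilled from a PPT state \cite{HHH}. The price of creating a state $\rho$ is its \emph{entanglement cost} $E_C(\rho)$. This is the number of Bell pairs per copy needed to prepare many copies of $\rho$, with vanishing error, by local operations and classical communication. On $\C^d\otimes\C^d$ the cost is at most $\log d$, and we ask how close to this value a PPT state can come.

Random states are the natural place to look. Take a uniformly random unit vector in $\C^l\otimes\C^d\otimes\C^d$ and trace out $\C^l$. By the work of Aubrun \cite{Aubrun} and of Fukuda and \'Sniady \cite{FS}, the resulting state becomes PPT at $l\approx4d^2$, whereas it stays entangled until $l$ is at least of order $d^3$ \cite{ASY}. On the non-PPT side of this threshold, for $l=d^2/\operatorname{polylog}d$, Hayden, Leung and Winter \cite{HLW} showed that the entanglement of formation $E_F$ is almost $\log d$, although the mutual information is $O(\log\log d)$. They left open whether the same holds for the cost, which is the regularization of $E_F$. The difficulty is that $E_F$ is not additive \cite{Hastings}, and violations of additivity can be arbitrarily large \cite{Wang}. Norms of partial transposes give bounds valid for all tensor powers \cite{Montanaro,FN}, but in this regime those bounds are only of the order of the mutual information.

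Other constructions give parts of the picture. Entangled PPT states have positive cost \cite{VC,YHHS}, so tensor powers reach a constant fraction of $\log d$. Johnston and Lovitz \cite{JL} recently found PPT states of almost maximal Schmidt number, but a large Schmidt number does not imply a large cost. The antisymmetric state has cost at least $\log(4/3)$ and very little distillable key \cite{CSW}. Information locking \cite{HHHOlock,HLSW} yields maximally correlated states with almost maximal cost and small distillable entanglement. These last states are not PPT, and their mutual information is at least as large as their cost.

We show that all three extremes can occur together. For every large $d$ there is a state $\rho$ on $\C^d\otimes\C^d$ with
\begin{gather*}
\rho^\Gamma\ge0,\qquad I(\sA:\sB)_\rho=O\big((\log\log d)^3\big),\\
E_C(\rho)\ge\log d-O\big((\log\log d)^3\big).
\end{gather*}
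This is Theorem \ref{main}. We know of no earlier family with cost $(1-o(1))\log d$ which is PPT, or which has mutual information $o(\log d)$. Our states come from a random model with algebraic structure. For the uniformly random states of \cite{HLW} the question remains open.

The model divides $2n$ qubits between the two parties in a superposition of a small number of ways. The divisions come from Trevisan's randomness extractor \cite{Trevisan,RRV}, whose security against quantum side information is due to De, Portmann, Vidick and Renner \cite{DPVR}. We read the linear forms computed by the extractor as Pauli operators. This gives decoupling with a short seed, a problem raised in \cite{BFW,BFSS}. Extractors were used earlier to obtain uncertainty relations without a quantum reference \cite{FHS}. To treat many copies we compare our divisions with a measurement, in the spirit of \cite{YHHS,LWZG}. Finally, we make the partial transpose positive by adapting the private states of \cite{HHHOkey,HPHH}.

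Section \ref{prelim} fixes the notation and describes the model. The decoupling theorem is proved in Section \ref{sec-dec} and turned into an entropy inequality in Section \ref{sec-comp}. The states are constructed and analyzed in Section \ref{sec-main}, and Section \ref{sec-end} lists what is left open. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Entropy and entanglement}
All spaces are finite-dimensional and logarithms are binary. Constants hidden in $O(\cdot)$ are absolute. We write $\pi_S$ for the maximally mixed state of a system $S$, $H$ for the entropy, and
\[
H(S|R)=H(SR)-H(R),\qquad I(S:R)=H(S)-H(S|R).
\]
For a probability vector $p$ and states $\tau_i$ we have
\begin{equation}\label{mix}
\sum_ip_iH(\tau_i)\le H\Big(\sum_ip_i\tau_i\Big)\le\sum_ip_iH(\tau_i)+H(p),
\end{equation}
and both inequalities also hold for the conditional entropy. We use the Araki--Lieb bound $H(SR)\ge H(R)-\log\dim S$ and the continuity bound \cite[Lemma 2]{Winter}
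\begin{equation}\label{cont}
\big|H(S|R)_\tau-H(S|R)_{\tau'}\big|\le\|\tau-\tau'\|_1\log\dim S+2.
\end{equation}

The \emph{entanglement of formation} $E_F(\rho)$ of a state on $\sA\otimes\sB$ is the minimum of $\sum_ip_iH(\sA)_{\psi_i}$ over decompositions $\rho=\sum_ip_i|\psi_i\rangle\langle\psi_i|$. It is convex and at most $H(\sA)_\rho$. It does not increase on average under local measurements and local partial traces \cite{BDSW}. By \cite{HHT},
\begin{equation}\label{cost}
E_C(\rho)=\lim_{r\to\infty}\tfrac1rE_F(\rho^{\otimes r}).
\end{equation}
The partial transpose $\Gamma$ acts on the second party, in the standard basis.

\subsection{Pauli operators and subspaces}
Let $S$ consist of $m$ qubits and let $V=\mathbb F_2^{2m}$ carry the standard symplectic form $[\cdot,\cdot]$. The Hermitian Pauli operators $W_x$, $x\in V$, satisfy $W_xW_y=(-1)^{[x,y]}W_yW_x$. For any further system $R$, an operator on $SR$ has an orthogonal expansion $X=\sum_xW_x\otimes X_x$. For a subspace $L\subseteq V$ and $y\in V$ put
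\[
\cE_{y+L}X:=\sum_{x\in y+L}W_x\otimes X_x=\frac1{|L^\perp|}\sum_{e\in L^\perp}(-1)^{[e,y]}\,W_eXW_e.
\]
This map is an orthogonal projection for the Hilbert--Schmidt product and a contraction for the trace norm. The maps $\cE_L$ are channels, $\cE_L\cE_K=\cE_{L\cap K}$, and $\cE_0\tau=\pi_S\otimes\tau_R$. Keeping one term of the last average gives, for every state $\tau$,
\begin{equation}\label{dom}
\tau\le2^m\,I_S\otimes\tau_R.
\end{equation}

The information that $\tau$ carries on $L$ is measured by
\[
f_L(\tau):=H(\cE_0\tau)-H(\cE_L\tau)=m-H(S|R)_{\cE_L\tau}.
\]
Since $\cE_K$ is an average of $2^{\codim K}$ unitary conjugations, \eqref{mix} gives
\begin{equation}\label{codim}
0\le f_L(\cE_K\tau)=f_{L\cap K}(\tau)\le f_L(\tau)\le f_{L\cap K}(\tau)+\codim K.
\end{equation}
Taking for $K$ a complement of $L$ shows that $f_L\le\dim L$.

A subspace is \emph{nondegenerate} if $L\cap L^\perp=0$. Let $L$ be nondegenerate of dimension $2b$, and write $S=AB$, where $A$ consists of the first $b$ qubits. Symplectic bases of $L$ and $L^\perp$ give a Clifford unitary $C$ which conjugates, up to signs, the $W_x$ with $x\in L$ onto the Pauli operators of $A$, and those with $x\in L^\perp$ onto the Pauli operators of $B$. Then
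\begin{equation}\label{cliff}
C(\cE_L\tau)C^*=\Tr_B(C\tau C^*)\otimes\pi_B.
\end{equation}

\subsection{Our model}\label{model}
Fix integers $1\le b<m$ and a number $\beta$ with $4^{b-m}\le\beta\le1/(16b)$. Set
\[
\ell=2b,\qquad a=\lceil\log(6m/\beta^2)\rceil,\qquad t=2a^2(\lfloor\log\ell\rfloor+1).
\]
We need three standard objects: a small-bias set, a weak design \cite{RRV} and a code. Their existence is recalled in the appendix.

\begin{lemma}\label{objects}
There exist
\begin{enumerate}
\item[(a)] a map $y:\{0,1\}^a\to V$ with $|\E_z(-1)^{[e,y(z)]}|\le\beta$ for all $e\ne0$, where $z$ is uniform;
\item[(b)] sets $I_1,\dots,I_\ell\subseteq\{1,\dots,t\}$ of size $a$ with $\sum_{i<j}2^{|I_i\cap I_j|}\le\ell$ for all $j$;
\item[(c)] words $c(s)\in\{0,1\}^{24t}$, $s\in\{0,1\}^t$, at mutual Hamming distance at least $6t$.
\end{enumerate}
\end{lemma}

Take a uniformly random $g\in GL(V)$. The map $gy$ still has property (a). For a \emph{seed} $s\in\{0,1\}^t$ define
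\[
x_j(s):=g\,y(s|_{I_j}),\qquad L_s:=\operatorname{span}\{x_1(s),\dots,x_\ell(s)\}.
\]
Property (b) enters only through the following observation.

\medskip
\noindent$(\star)$\quad Fix $j$ and the bits of $s$ outside $I_j$, and let $z=s|_{I_j}$ vary. For $i<j$ the vector $x_i(s)$ takes at most $2^{|I_i\cap I_j|}$ values. Hence $x_1(s),\dots,x_{j-1}(s)$ stay in a subspace $N$ which does not depend on $z$ and has $\dim N\le\ell$.
\medskip

Let $\cU$ be the set of seeds $u$ for which $L_u$ is nondegenerate of dimension $\ell$, and put $k=|\cU|$. For $u\in\cU$ let $C_u$ be a Clifford unitary attached to $L_u$ as in \eqref{cliff}. We write $\E_u$ for the average over $\cU$.

\begin{lemma}\label{position}
With probability at least $1/56$,
\begin{equation}\label{good}
k\ge2^t/8\qquad\text{and}\qquad\sum_{u,v\in\cU}|L_u^\perp\cap L_v|\le24\cdot4^t.
\end{equation}
\end{lemma}

\begin{proof}
Call $s$ \emph{full} if $\dim L_s=\ell$. This property does not depend on $g$. In the situation of $(\star)$,
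\[
\Pr_z\{x_j(s)\in N\}=\frac1{|N^\perp|}\sum_{e\in N^\perp}\E_z(-1)^{[e,gy(z)]}\le4^{b-m}+\beta\le2\beta.
\]
So the proportion of full seeds is at least $1-2\beta\ell\ge3/4$.

Let $L,L'$ be fixed subspaces of dimension $\ell$ and let $0\ne x\in L'$. Choose $\ell-1$ vectors of $L$ which together with $x$ are linearly independent. Reveal $gx$ and then their images one at a time. As long as the previous images lie in the hyperplane $(gx)^\perp$, the next one does so with probability of the form $(2^{2m-1}-2^i)/(2^{2m}-2^i)\le1/2$. Thus $gx\in(gL)^\perp$ with probability at most $2^{1-\ell}$. Summing over $x$, we get for all full seeds $s,s'$
\begin{equation}\label{three}
\E_g|L_s^\perp\cap L_{s'}|\le3.
\end{equation}

An alternating form has even rank and $\ell$ is even, so $|L_s^\perp\cap L_s|$ is either $1$ or at least $4$. By \eqref{three}, a full seed belongs to $\cU$ with probability at least $1/3$. Hence $\E_gk\ge2^t/4$. Since $k\le2^t$, the first inequality in \eqref{good} holds with probability at least $1/7$. By \eqref{three} and Markov's inequality, the second one fails with probability at most $1/8$.
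\end{proof}

From now on $g$ is fixed and satisfies \eqref{good}.

\section{Decoupling with a short seed}\label{sec-dec}

For a state $\tau$ on $SR$ and an invertible state $\sigma$ on $R$ put
\[
Q_\sigma(\tau):=\Tr\Big[\big(\tau\,(\pi_S\otimes\sigma)^{-1/2}\big)^2\Big].
\]

\begin{thm}\label{decoupling}
For every system $R$ and all $\tau,\sigma$ as above,
\[
\E_u\big\|\Tr_B(C_u\tau C_u^*)-\pi_A\otimes\tau_R\big\|_1\le16b\,\sqrt{2\cdot4^{b-m}Q_\sigma(\tau)+2\beta}.
\]
\end{thm}

For comparison, the usual bound for a Haar unitary is $\sqrt{4^{b-m}Q_\sigma(\tau)}$ \cite{DBWR}. For a target error $\varepsilon$ we therefore decouple only $O(\log(m/\varepsilon))$ fewer qubits than that bound allows, with a seed of $O(\log^2(m/\varepsilon)\log m)$ bits. The proof follows the hybrid argument of \cite{Trevisan,RRV,DPVR}. Each step is a weighted $L^2$ estimate of the kind used for small-bias sets in \cite{FeS,DD}.

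\begin{proof}[Proof of Theorem \ref{decoupling}]
By \eqref{cliff}, the norm in the statement equals $\|\cE_{L_u}\tau-\cE_0\tau\|_1$. We first average over all seeds. Let $L_{s,j}$ be the span of $x_1(s),\dots,x_j(s)$, so that
\[
\cE_{L_s}\tau-\cE_0\tau=\sum_{j=1}^\ell\Delta_{s,j},\qquad\Delta_{s,j}:=\cE_{L_{s,j}}\tau-\cE_{L_{s,j-1}}\tau.
\]
Fix $j$ and the bits outside $I_j$, take $N$ from $(\star)$, and write $x=x_j(s)=gy(z)$. If $x\in L_{s,j-1}$ then $\Delta_{s,j}=0$. Otherwise
\[
\Delta_{s,j}=\cE_{x+L_{s,j-1}}\tau=\cE_{x+L_{s,j-1}}\cE_{x+N}\tau.
\]
In both cases $\|\Delta_{s,j}\|_1\le\|\cE_{x+N}\tau\|_1$.

Consider the invertible state $\eta=\frac12(\cE_N\tau+\pi_S\otimes\sigma)$. It does not depend on $z$, and it commutes with $W_e$ for $e\in N^\perp$. Put $\tilde\tau=\eta^{-1/4}\tau\eta^{-1/4}$ and
\[
h(e):=\Tr(\tilde\tau\,W_e\tilde\tau W_e)\ge0.
\]
We have $\cE_{x+N}\tau=\eta^{1/4}(\cE_{x+N}\tilde\tau)\eta^{1/4}$ and $\|\eta^{1/4}\|_4=1$. H\"older's inequality gives
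\[
\|\cE_{x+N}\tau\|_1^2\le\|\cE_{x+N}\tilde\tau\|_2^2=\frac1{|N^\perp|}\sum_{e\in N^\perp}(-1)^{[e,x]}h(e).
\]
By operator monotonicity, $\eta^{-1/2}\le\sqrt2\,(\pi_S\otimes\sigma)^{-1/2}$, and so $h(0)\le2Q_\sigma(\tau)$. Since $\cE_N\tau\le2\eta$, we also have
\[
\frac1{|N^\perp|}\sum_{e\in N^\perp}h(e)=\Tr\big[\tau\,\eta^{-1/2}(\cE_N\tau)\,\eta^{-1/2}\big]\le2.
\]
Now average over $z$, using Lemma \ref{objects}(a) for $e\ne0$ and $|N^\perp|\ge4^{m-b}$:
\[
\E_z\|\Delta_{s,j}\|_1^2\le2\cdot4^{b-m}Q_\sigma(\tau)+2\beta.
\]
Apply the Cauchy--Schwarz inequality, average over the remaining bits, and sum over the $2b$ values of $j$. By \eqref{good}, restricting the average to $\cU$ costs a factor of at most $8$.
\end{proof}

\section{The case of two equal halves}\label{sec-comp}

For the rest of the main text, $n$ is larger than an absolute constant and
\[
m=2n,\qquad b=n,\qquad\beta=n^{-4}.
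\]
Thus $A$ and $B$ have $n$ qubits each, and $t$ is of order $\log^3n$.

Theorem \ref{decoupling} says nothing when $S$ is strongly entangled with $R$. We cannot exclude this case, because $R$ will contain the other copies of our state. We show instead that, for every state, the subspaces $L_u$ reveal on average hardly more than any other subspace of the same dimension.

\subsection{Comparison with an arbitrary subspace}

\begin{thm}\label{comparison}
For every system $R$, every state $\tau$ on $SR$ and every subspace $M\subseteq V$ of dimension $2n$,
\[
\E_uf_{L_u}(\tau)\le f_M(\tau)+11\log n.
\]
\end{thm}

\begin{proof}
Restrict $R$ to the support of $\tau_R$. Let $P_j$ be the spectral projection of $\tau_R$ for the interval $(2^{-j-1},2^{-j}]$, and let $\cP X=\sum_jP_jXP_j$. The map $\cP$ commutes with every $\cE_L$ and fixes $\cE_0\tau$. Lemma \ref{pinching} in the appendix, applied to $\cE_L\tau$, gives for every $L$
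\begin{equation}\label{pinch}
0\le f_L(\tau)-f_L(\cP\tau)=H(\cP\cE_L\tau)-H(\cE_L\tau)\le\log n+O(1).
\end{equation}
Write $\cP\tau=\sum_jq_j\tau^{(j)}$, where $\tau^{(j)}$ is a state on $SR_j$ and $R_j$ is the range of $P_j$. These ranges are orthogonal, so $f_L(\cP\tau)=\sum_jq_jf_L(\tau^{(j)})$. The marginal of $\tau^{(j)}$ on $R_j$ is at most $2\pi_{R_j}$. Lemma \ref{flat} below therefore yields
\[
\E_uf_{L_u}(\cP\tau)\le f_M(\cP\tau)+9\log n+O(1).
\]
Together with \eqref{pinch}, this proves the theorem.
\end{proof}

\begin{lemma}\label{flat}
If $\tau_R\le2\pi_R$ and $\dim M=2n$, then
\[
\E_uf_{L_u}(\tau)\le f_M(\tau)+9\log n+O(1).
\]
\end{lemma}

\begin{proof}
Let $d_R=\dim R$. By \eqref{dom}, the eigenvalues of $d_R\tau$ lie in $[0,2^{2n+1}]$. Split them into the class $[0,1]$, numbered $i=0$, and the classes $(2^{i-1},2^i]$ for $1\le i\le2n+1$. Omitting classes of weight zero, this writes $\tau$ as a mixture of states, $\tau=\sum_ip_i\tau_i$, with
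\begin{equation}\label{marg}
(\tau_i)_R\le\frac2{p_i}\,\pi_R,\qquad H(p)\le\log(2n+2).
\end{equation}
We compare both sides of the claim with $\sum_iip_i$.

First consider $M$. For $i\ge1$ the nonzero eigenvalues of $\tau_i$ are at least $2^{i-1}/d_R$, so $H(\tau_i)\le\log d_R-i+1$. By \eqref{marg}, $H(R)_{\tau_i}\ge\log d_R-\log(2/p_i)$. Hence \eqref{codim} gives
\[
f_M(\tau_i)\ge f_V(\tau_i)-2n=-H(S|R)_{\tau_i}\ge i-2-\log(1/p_i).
\]
The resulting bound is trivial for $i=0$. By \eqref{mix} for the conditional entropy,
\begin{equation}\label{lower}
f_M(\tau)\ge\sum_iip_i-2-2H(p).
\end{equation}

Next consider the subspaces $L_u$. Write $Q(\xi)=Q_{\pi_R}(\xi)=4^nd_R\Tr\xi^2$. If a state $\xi$ has $Q(\xi)\le4^nn^{-4}$, then Theorem \ref{decoupling} gives $\E_u\|\cE_{L_u}\xi-\cE_0\xi\|_1\le32/n$, and \eqref{cont} gives
\begin{equation}\label{sixtysix}
\E_uf_{L_u}(\xi)\le66.
\end{equation}
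We bring $\tau_i$ into this range by adding a little noise. Suppose that $p_i\ge n^{-2}$. Then $Q(\tau_i)\le4^n2^in^2$ and $Q(\cE_0\tau_i)\le2n^2$. Let $K$ be the orthogonal complement of $j=i+\lceil7\log n\rceil$ independent uniform vectors of $V$. Each nonzero vector belongs to $K$ with probability $2^{-j}$. By orthogonality of the Pauli expansion,
\[
\E_KQ(\cE_K\tau_i)\le2^{-j}Q(\tau_i)+Q(\cE_0\tau_i)\le4^nn^{-5}+2n^2\le4^nn^{-4}.
\]
Fix a $K$ for which $Q(\cE_K\tau_i)$ satisfies this bound. By \eqref{codim} and \eqref{sixtysix},
\[
\E_uf_{L_u}(\tau_i)\le\E_uf_{L_u}(\cE_K\tau_i)+j\le i+7\log n+67.
\]
The classes with $p_i<n^{-2}$ have total weight $O(1/n)$, and always $f_{L_u}\le2n$. Convexity of $f_{L_u}$ now gives
\[
\E_uf_{L_u}(\tau)\le\sum_iip_i+7\log n+O(1).
\]
Comparing this with \eqref{lower} completes the proof.
\end{proof}

\subsection{Comparison with a measurement}
The subspace $M$ need not be nondegenerate. In particular, it may consist of commuting observables.

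\begin{corollary}\label{measure}
For every state $\tau$ on $SR$ there is an orthonormal basis of $S$ with the following property. If measuring $S$ in this basis gives the outcome $z$ with probability $p_z$ and leaves $R$ in the state $\tau_z$, then
\[
\E_uH(AR)_{C_u\tau C_u^*}\ge n-12\log n+\sum_zp_zH(\tau_z).
\]
\end{corollary}

\begin{proof}
If $M=M^\perp$, then $\cE_M$ dephases $S$ in the joint eigenbasis of the $W_x$, $x\in M$. For this basis,
\[
H(\cE_M\tau)=H(p)+\sum_zp_zH(\tau_z).
\]
The symplectic group is transitive on nonzero vectors. So a uniformly random $M$ with $M=M^\perp$ contains a given nonzero vector with probability $(4^n-1)/(16^n-1)\le4^{-n}$. It follows that
\[
\E_M\sum_zp_z^2=\E_M\Tr\big[(\cE_M\tau_S)^2\big]\le4^{-n}+4^{-n}\Tr\tau_S^2\le2\cdot4^{-n}.
\]
Thus some $M$ has $H(p)\ge2n-1$. For this $M$, \eqref{cliff} and Theorem \ref{comparison} give
\[
n+\E_uH(AR)_{C_u\tau C_u^*}=\E_uH(\cE_{L_u}\tau)\ge H(\cE_M\tau)-11\log n,
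\]
and the claim follows.
\end{proof}

\section{PPT states of almost maximal cost}\label{sec-main}

\begin{thm}\label{main}
There is an absolute constant $c$ such that for every sufficiently large $d$ there is a state $\rho$ on $\sA\otimes\sB=\C^d\otimes\C^d$ with the following properties.
\begin{enumerate}
\item[(a)] $\rho^\Gamma\ge0$.
\item[(b)] $I(\sA:\sB)_\rho\le c(\log\log d)^3$.
\item[(c)] $E_C(\rho)\ge\log d-c(\log\log d)^3$. More generally, for every bipartite state $\sigma$,
\[
E_C(\rho\otimes\sigma)\ge\log d-c(\log\log d)^3+E_C(\sigma).
\]
\end{enumerate}
\end{thm}

\subsection{The states}
Put $w=24t$. Each party holds a \emph{label} in $\C^k$, with basis indexed by $\cU$, a main register ($A$ or $B$) of $n$ qubits, and a \emph{shield} of $w$ qubits. The shields form $w$ pairs of qubits, each pair shared between the parties. On one pair consider the Hermitian unitary
\[
F=\sum_{i,j\in\{0,1\}}(-1)^{ij}|ij\rangle\langle ji|.
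\]
A swap twisted in this way is the device used in \cite{HPHH}. With the words of Lemma \ref{objects}(c), set
\[
F_u=\bigotimes_{i=1}^wF^{c(u)_i},\qquad U_u=C_u\otimes F_u.
\]
The unitary $U_u$ acts on the main registers and shields, of total dimension $D=4^{n+w}$. Let $\cG$ be the range of the isometry
\[
\phi\mapsto\frac1{\sqrt k}\sum_{u\in\cU}|uu\rangle\otimes U_u\phi,
\]
and let $\cN$ be the subspace on which the two labels differ. The maximally mixed state on $\cG$ is
\[
\gamma=\frac1{kD}\sum_{u,v}|uu\rangle\langle vv|\otimes U_uU_v^*.
\]
Write $Z_{uv}=(C_uC_v^*)^\Gamma$ and $T_{uv}=(F_uF_v)^\Gamma$. We correct $\gamma$ by a positive operator supported in $\cN$:
\begin{equation}\label{state}
\begin{gathered}
\nu=\frac1{kD}\sum_{u\ne v}\|Z_{uv}\|_\infty\,|uv\rangle\langle uv|\otimes I_{AB}\otimes|T_{uv}|,\\
\rho=\frac{\gamma+\nu}{1+\Tr\nu}.
\end{gathered}
\end{equation}

\subsection{The partial transpose}

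\begin{lemma}\label{ppt}
We have $\rho^\Gamma\ge0$ and $\Tr\nu\le192\cdot4^{-t}$.
\end{lemma}

\begin{proof}
Since $F^\Gamma=\sum_{i,j}(-1)^{ij}|ii\rangle\langle jj|$, we have
\[
|F^\Gamma|=\sqrt2\,\big(|00\rangle\langle00|+|11\rangle\langle11|\big).
\]
This matrix is diagonal, with trace $4\cdot2^{-1/2}$. For $u\ne v$, the Hermitian operator $T_{uv}=T_{vu}$ is a tensor product of identities and of at least $6t$ factors $F^\Gamma$. So $|T_{uv}|$ is diagonal and
\begin{equation}\label{shield}
\Tr|T_{uv}|\le4^w2^{-3t}.
\end{equation}
In particular $\nu^\Gamma=\nu$. Moreover
\[
\gamma^\Gamma=\frac1{kD}\sum_{u,v}|uv\rangle\langle vu|\otimes Z_{uv}\otimes T_{uv},\qquad Z_{vu}=Z_{uv}^*.
\]
Thus $kD(\gamma+\nu)^\Gamma$ is a direct sum of identity blocks, one for each $u=v$, and of blocks
\[
\begin{pmatrix}\|Z_{uv}\|_\infty I\otimes|T_{uv}|&Z_{uv}\otimes T_{uv}\\Z_{uv}^*\otimes T_{uv}&\|Z_{uv}\|_\infty I\otimes|T_{uv}|\end{pmatrix},
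\]
one for each unordered pair $u\ne v$. Diagonalizing $T_{uv}$ shows that these are positive semidefinite.

It remains to bound $\|Z_{uv}\|_\infty$. Let $P$ and $P'$ be Pauli operators on $A$ and $B$. Then
\[
Z_{uv}(P\otimes P')=\big[(I\otimes P'^{\,T})\,C_uC_v^*\,(P\otimes I)\big]^\Gamma.
\]
As $\Gamma$ preserves the Hilbert--Schmidt product,
\[
\Tr\big[Z_{uv}^*Z_{uv}(P\otimes P')\big]=\Tr\big[C_u^*(I\otimes P'^{\,T})C_u\cdot C_v^*(P\otimes I)C_v\big].
\]
The two factors on the right are $\pm W_x$ with $x\in L_u^\perp$ and $\pm W_{x'}$ with $x'\in L_v$. The trace is $\pm4^n$ if $x=x'$ and zero otherwise. So $Z_{uv}^*Z_{uv}$ is a signed sum of $|L_u^\perp\cap L_v|$ Pauli operators, and
\[
\|Z_{uv}\|_\infty\le|L_u^\perp\cap L_v|^{1/2}\le|L_u^\perp\cap L_v|.
\]
By \eqref{shield} and \eqref{good}, $\Tr\nu\le k^{-1}2^{-3t}\cdot24\cdot4^t\le192\cdot4^{-t}$.
\end{proof}

\subsection{The entanglement cost}
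The next lemma removes one copy at a time, however that copy is correlated with the others. Let $P_\cG$ be the projection onto $\cG$, and put
\[
\kappa=n-12\log n-w.
\]

\begin{lemma}\label{peel}
Let $\omega$ be a bipartite state on $\sA\sA'\otimes\sB\sB'$, where $\sA',\sB'$ are arbitrary and $\omega_{\sA\sB}$ is supported in $\cG\oplus\cN$. Then
\[
E_F(\omega)\ge\kappa\,\Tr(P_\cG\,\omega_{\sA\sB})+E_F(\omega_{\sA'\sB'}).
\]
\end{lemma}

\begin{proof}
Every vector in a decomposition of $\omega$ satisfies the support condition, and the right-hand side is convex in $\omega$. So we may assume that $\omega$ is pure, given by a vector
\[
\sqrt{\frac qk}\sum_u|uu\rangle\otimes U_u\phi+\sum_{u\ne v}\sqrt{q_{uv}}\,|uv\rangle\otimes\psi^{uv}.
\]
Here $\phi$ and $\psi^{uv}$ are unit vectors on the main registers, the shields and $\sA'\sB'$, and $q=\Tr(P_\cG\,\omega_{\sA\sB})$. Let both parties measure their labels. Monotonicity of $E_F$ gives
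\begin{equation}\label{labels}
E_F(\omega)\ge q\,\E_uE_F(U_u\phi)+\sum_{u\ne v}q_{uv}E_F(\psi^{uv}_{\sA'\sB'}).
\end{equation}

The entanglement of the pure state $U_u\phi$ is the joint entropy of $A$, $\sA'$ and the first shield. The unitary $F_u$ acts only on the shields, so the Araki--Lieb bound gives
\[
E_F(U_u\phi)\ge H(A\sA')_{C_u\tau C_u^*}-w,
\]
where $\tau$ is the marginal of $\phi$ on $S\sA'$. Apply Corollary \ref{measure} with $R=\sA'$. Let $\phi^z$ be the state of $\sA'\sB'$ after the outcome $z$ of that measurement on $\phi$. Then $H(\tau_z)=H(\sA')_{\phi^z}\ge E_F(\phi^z)$ and $\sum_zp_z\phi^z=\phi_{\sA'\sB'}$. By convexity,
\[
\E_uE_F(U_u\phi)\ge\kappa+E_F(\phi_{\sA'\sB'}).
\]
Insert this into \eqref{labels} and use convexity once more, with
\[
\omega_{\sA'\sB'}=q\,\phi_{\sA'\sB'}+\sum_{u\ne v}q_{uv}\psi^{uv}_{\sA'\sB'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
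Given $d$, take the largest $n$ with $n+25t\le\log d$. Since $t=O(\log^3n)$, we have $n=\log d-O((\log\log d)^3)$. The state \eqref{state} has local dimension $d_0=k2^{n+w}\le d$, and we embed it in $\C^d\otimes\C^d$. Part (a) is Lemma \ref{ppt}.

Let $\varepsilon=\Tr\nu$. By Lemma \ref{ppt}, $2\varepsilon(n+w)\le1$ for large $n$. Concavity gives $H(\rho)\ge(1-\varepsilon)H(\gamma)=2(1-\varepsilon)(n+w)$. Therefore
\begin{equation}\label{deficit}
I(\sA:\sB)_\rho\le2\log d_0-H(\rho)\le2t+1,
\end{equation}
which is (b).

Finally, $\Tr(P_\cG\rho)\ge1-\varepsilon$. Applying Lemma \ref{peel} $r$ times, we get
\[
E_F(\rho^{\otimes r}\otimes\sigma^{\otimes r})\ge r(1-\varepsilon)\kappa+E_F(\sigma^{\otimes r}).
\]
Here $(1-\varepsilon)\kappa\ge n-12\log n-24t-1$, so (c) follows from \eqref{cost}.
\end{proof}

\subsection{Consequences for entanglement measures}
Since $E_C\le\log d$ always, Theorem \ref{main} determines the largest cost of a PPT state to leading order:
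\[
\lim_{d\to\infty}\frac{\sup\{E_C(\rho):\rho\text{ is a PPT state on }\C^d\otimes\C^d\}}{\log d}=1.
\]

The states of Theorem \ref{main} have zero distillable entanglement \cite{HHH}. Their squashed entanglement \cite{CW}, relative entropy of entanglement and distillable key \cite{HHHOkey} are bounded by the mutual information, hence by $O((\log\log d)^3)$. So each of these lower bounds on the cost can miss almost all of it. The entanglement of purification dominates $E_F$ \cite{THLD}, so its regularization is almost maximal for these states as well.

The mutual information can even be made to vanish in the limit.

\begin{corollary}
There are PPT states whose mutual information tends to zero while their entanglement cost tends to infinity.
\end{corollary}

\begin{proof}
Take $\lambda\rho+(1-\lambda)\pi_\cN$ with $\lambda=(\log n)^{-4}$, where $\pi_\cN$ is the maximally mixed state on $\cN$. This state is PPT because $\pi_\cN$ is diagonal. By Lemma \ref{peel}, its cost is at least $\lambda(1-\varepsilon)\kappa\to\infty$. By concavity of the entropy and \eqref{deficit}, its mutual information is at most $\lambda(2t+1)+\log\frac k{k-1}\to0$.
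\end{proof}

\section{Concluding remark}\label{sec-end}
Neither a positive partial transpose nor a very small mutual information lowers the largest possible entanglement cost to leading order. The exponent $3$ in the error term comes from the seed length $t$, and we do not claim that it is optimal. The proof depends on the structure $(\star)$, which a uniformly random subspace does not have. It therefore does not determine the cost of the random states of \cite{HLW,FS}.

\appendix

\section{Lemmas for Sections \ref{prelim} and \ref{sec-comp}}

\begin{proof}[Proof of Lemma \ref{objects}]
For (a), choose the vectors $y(z)$ independently and uniformly. By Hoeffding's inequality, the probability of failure is at most $4^m\cdot2\exp(-2^a\beta^2/2)\le2\cdot4^me^{-3m}<1$. For (c), choose the words in the same way. The probability of failure is at most $4^te^{-3t}<1$.

For (b) we follow \cite{RRV}. Divide a universe of $2a^2$ points into $a$ blocks of size $2a$, and consider sets with one point in each block. For a fixed set $I'$ and a uniformly random set $I$ of this kind,
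\[
\E\,2^{|I\cap I'|}=\Big(1+\frac1{2a}\Big)^a\le2.
\]
So after any $q$ such sets $I'$ we can choose another one, $I$, with $\sum_{I'}2^{|I\cap I'|}\le2q$. Now split $\{1,\dots,\ell\}$ into consecutive groups, each taking half of the remaining indices, rounded up. There are $\lfloor\log\ell\rfloor+1$ groups. Give them disjoint universes, and choose the sets within each group as above. Suppose that $j$ is preceded by $p$ indices of earlier groups and by $q$ indices of its own group. Then $2q\le\ell-p$, and $\sum_{i<j}2^{|I_i\cap I_j|}\le p+2q\le\ell$.
\end{proof}

\begin{lemma}\label{pinching}
Let $S$ consist of $m$ qubits and let $\xi$ be a state on $SR$ with $\xi_R$ invertible. Let $P_j$ be the spectral projection of $\xi_R$ for $(2^{-j-1},2^{-j}]$, and let $\cP\xi=\sum_jP_j\xi P_j$. Then
\[
0\le H(\cP\xi)-H(\xi)\le\log(m+3)+3.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\cP$ is an average of unitary conjugations. For the second, diagonalize $\xi=\sum_i\mu_i|i\rangle\langle i|$ with $\mu_i>0$. Let the pair of random variables $(X,J)$ take the value $(i,j)$ with probability $\mu_i\langle i|P_j|i\rangle$. The state $\cP\xi$ is a mixture of pure states with these weights. With $J'=\lfloor-\log\mu_X\rfloor$, \eqref{mix} gives
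\[
H(\cP\xi)-H(\xi)\le H(X,J)-H(X)\le H(J-J').
\]
We have $\sum_j2^{-j}P_j\le2\xi_R$ and $\sum_j2^jP_j\le\xi_R^{-1}$. Also $2^{J'}\le1/\mu_X$ and $2^{-J'}\le2\mu_X$. Hence
\begin{align*}
\E\,2^{J'-J}&\le2\Tr(I_S\otimes\xi_R)=2^{m+1},\\
\E\,2^{J-J'}&\le2\Tr\big[\xi^2(I_S\otimes\xi_R^{-1})\big]\le2^{m+1}.
\end{align*}
The last step uses $\xi^{1/2}(I_S\otimes\xi_R^{-1})\xi^{1/2}\le2^mI$, which follows from \eqref{dom}. By Jensen's inequality, $\E|J-J'|\le m+2$. A nonnegative integer random variable with mean at most $\mu$ has entropy at most $\log(e(\mu+1))$, by comparison with the geometric distribution. The sign of $J-J'$ adds at most one bit.
\end{proof}

\end{document}
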